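\documentclass[12pt]{article}
\usepackage[margin=1.27in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The Colin de Verdi\`ere numbers of a Cartesian product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that both Colin de Verdi\`ere numbers are superadditive under Cartesian products: if $G$ and $H$ are connected graphs with at least two vertices, then $\mu(G\cp H)\geq\mu(G)+\mu(H)$ and $\nu(G\cp H)\geq\nu(G)+\nu(H)$. This extends work of Goldberg, in which one factor is complete. For $\nu$ we also find the true rate of growth. Among all graphs with $\nu(G)\geq a$ and $\nu(H)\geq b$, the least value of $\nu(G\cp H)$ is $(1+o(1))\sqrt{ab(a+b)}$ as $a$ and $b$ tend to infinity, and complete graphs are asymptotically extremal.
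\end{abstract}

\section{Introduction}

The Colin de Verdi\`ere numbers $\mu$ and $\nu$ \cite{CdV90,CdV98,HLS} measure how small the rank of a symmetric matrix can be when its support is prescribed by a graph. Only matrices with a transversality property, the strong Arnold property, are allowed to compete, and this makes both numbers monotone under taking minors. They carry a good deal of structural information: for instance, a graph is planar exactly when $\mu\leq 3$. They are also difficult to bound from below, since a matrix of large corank must be both constructed and shown to be transversal. One would therefore like to know how they behave under the standard operations on graphs. Here we consider the Cartesian product, and ask how large $\mu(G\cp H)$ and $\nu(G\cp H)$ must be in terms of the values on the factors.

Goldberg \cite{Gol} studied this question and obtained superadditivity when one factor is complete. By passing to minors, this bounds the product in terms of the largest clique minor of one factor. To our knowledge, superadditivity for two arbitrary connected factors has remained open. Several related bounds are known. Without the strong Arnold property, Kronecker sums show that maximum corank is supermultiplicative \cite{AIM}, but this is false for $\mu$ and $\nu$. Hall's recent theorem that $\nu$ is at least the minimum degree $\delta$ \cite{Hall} gives $\nu(G\cp H)\geq\delta(G)+\delta(H)$. Chandran, Kostochka and Raju \cite{CKR} showed that if the factors have clique minors of orders $a\geq b$, then the product has one of order $(1-o(1))a\sqrt b$; see also \cite{Wood}. We prove superadditivity in general, and we obtain a stronger, asymptotically sharp, analog of the last bound for $\nu$.

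Section~\ref{SEC:bg} contains the definitions and the earlier results that we need. In Section~\ref{SEC:mu} we prove that $\mu$ is superadditive (Theorem~\ref{THM:mu}). In Section~\ref{SEC:nu} we reduce the problem for $\nu$ to products of complete graphs, and deduce that $\nu$ is superadditive as well (Theorem~\ref{THM:nu}). In Section~\ref{SEC:extremal} we determine the least possible value of $\nu(G\cp H)$ asymptotically (Theorem~\ref{THM:extremal}). We do not determine the corresponding rate of growth for $\mu$. The notation is collected in Appendix~\ref{AP:notation}.

%==============================================================================
\section{The Colin de Verdi\`ere matrices of a graph}
\label{SEC:bg}

All graphs are finite and simple, and all matrices are real. We refer to \cite{HLS} for further background.

Let $G=(V,E)$ be a graph. We write $\LL(G)$ for the vector space of symmetric $V\times V$ matrices $A$ with $A_{uv}=0$ whenever $u\neq v$ and $uv\notin E$. We write $\cS(G)\subset\LL(G)$ for the open set on which $A_{uv}\neq0$ for every edge $uv$. If $K\subset\RR^V$ is a subspace, then $A|_K$ denotes the bilinear form $(x,y)\mapsto x^\top Ay$ on $K$.

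\begin{definition}\label{DEFN:sap}
A matrix $A\in\LL(G)$ has the \emph{strong Arnold property} if the only symmetric matrix $X$ which satisfies $AX=0$, and vanishes on the diagonal and on the edges of $G$, is $X=0$. A subspace $K\subset\RR^V$ is \emph{free} for $G$ if every symmetric bilinear form on $K$ is equal to $C|_K$ for some $C\in\LL(G)$.
\end{definition}

The following well-known lemma says that the strong Arnold property depends only on the kernel.

\begin{lemma}\label{LEM:free}
A matrix $A\in\LL(G)$ has the strong Arnold property if and only if $\ker A$ is free for $G$.
\end{lemma}
\begin{proof}
Let the columns of $N$ be a basis of $\ker A$. The symmetric solutions of $AX=0$ are the matrices $X=NYN^\top$ with $Y$ symmetric. Such a matrix vanishes on the diagonal and on the edges exactly when $\tr(CX)=\tr(N^\top CN\,Y)$ is zero for all $C\in\LL(G)$. This forces $Y=0$ if and only if the matrices $N^\top CN$ exhaust all symmetric matrices.
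\end{proof}

\begin{corollary}\label{COR:count}
If a matrix in $\LL(G)$ has the strong Arnold property and corank $k$, then $k(k+1)/2\leq |V|+|E|$.
\end{corollary}

\begin{definition}\label{DEFN:params}
Among the matrices with the strong Arnold property, let
\begin{enumerate}[label=(\roman*)]
\item $\mu(G)$ be the largest corank of a matrix in $\cS(G)$ which is negative on the edges and has exactly one negative eigenvalue, counted with multiplicity;
\item $\nu(G)$ be the largest corank of a positive semidefinite matrix in $\cS(G)$;
\item $\nu^=(G)$ be the largest corank of a positive semidefinite matrix in $\LL(G)$.
\end{enumerate}
\end{definition}

The third parameter is due to van der Holst \cite{vdH}, and serves here only as a tool. If $G$ is an induced subgraph of $G'$, then $\nu^=(G)\leq\nu^=(G')$, because we can extend a matrix by an identity block. We use the following published results.

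\begin{theorem}\label{THM:known}\hfill
\begin{enumerate}[label=(\roman*)]
\item If $G$ is a minor of $G'$, then $\nu(G)\leq\nu(G')$ \textup{\cite{CdV98}}.
\item If $\nu(G)\geq3$, then $G$ has $K_4$ or $T_3$ as a minor \textup{\cite{CdV98,Kot}}. Here $T_3$ consists of a triangle together with, for each of its three edges, a new vertex adjacent to both ends of that edge.
\item If $G$ is $t$-connected and has $N>t$ vertices, then one can assign vectors in $\RR^{N-t}$ to the vertices so that distinct non-adjacent vertices receive orthogonal vectors and any $N-t$ of the vectors are linearly independent \textup{\cite{LSS1,LSS2}}.
\end{enumerate}
\end{theorem}

The \emph{Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$. Two vertices are adjacent when they agree in one coordinate and are adjacent in the other. Thus $\LL(G\cp H)$ is spanned by the matrices $C\otimes D$ with $C\in\LL(G)$ and $D\in\LL(H)$, where at least one of $C,D$ is diagonal. If $A\in\cS(G)$ and $B\in\cS(H)$, then the \emph{Kronecker sum} $A\otimes I+I\otimes B$ lies in $\cS(G\cp H)$. Its eigenvalues are the sums of an eigenvalue of $A$ and an eigenvalue of $B$, and the tensor products of the eigenvectors form an eigenbasis.

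\begin{example}\label{EG:complete}
Let $a\geq1$. Every subspace is free for a complete graph, so the all-ones matrix $J$ and its negative show that $\nu(K_{a+1})=\mu(K_{a+1})=a$. The graph $K_{a+1}\cp K_{b+1}$ has $(a+1)(b+1)$ vertices, each of degree $a+b$. By Corollary~\ref{COR:count}, both of its Colin de Verdi\`ere numbers are less than
\begin{equation}\label{EQ:upper}
\sqrt{(a+1)(b+1)(a+b+2)}.
\end{equation}
The Kronecker sum $J\otimes I+I\otimes J$ is positive semidefinite of corank $ab$. So for large $a$ and $b$ it cannot have the strong Arnold property, although both summands come from matrices that do.
\end{example}

%==============================================================================
\section{Superadditivity}
\label{SEC:mu}

In contrast with Example~\ref{EG:complete}, a suitably shifted Kronecker sum of matrices for $\mu$ always inherits the strong Arnold property. The reason is that these matrices have a positive ground state.

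\begin{theorem}\label{THM:mu}
If $G$ and $H$ are connected graphs, then
$$\mu(G\cp H)\geq\mu(G)+\mu(H).$$
\end{theorem}

\begin{proof}
Let $M$ and $N$ be matrices attaining $\mu(G)$ and $\mu(H)$, scaled so that the negative eigenvalue of each is $-1$. By the Perron--Frobenius theorem, the corresponding unit eigenvectors $\pi$ and $\rho$ can be taken to have positive entries. Set
$$T=M\otimes I+I\otimes N+I\otimes I.$$
This matrix lies in $\cS(G\cp H)$ and is negative on the edges. Its eigenvalues are $\lambda+\lambda'+1$, where $\lambda$ and $\lambda'$ run over the eigenvalues of $M$ and $N$. Such a number is negative only for $\lambda=\lambda'=-1$, and zero only for $\{\lambda,\lambda'\}=\{-1,0\}$. So $T$ has exactly one negative eigenvalue, and
$$\ker T=(\ker M\otimes\rho)\oplus(\pi\otimes\ker N)$$
has dimension $\mu(G)+\mu(H)$.

We now check the strong Arnold property. Let $X$ be symmetric with $TX=0$, and suppose that $X$ vanishes on the diagonal and on the edges. Expanding $X$ in a basis of $\ker T$ gives
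\begin{equation}\label{EQ:X}
X_{(g,h),(g',h')}=\alpha_{gg'}\rho_h\rho_{h'}+\gamma_{hh'}\pi_g\pi_{g'}+\beta_{gh'}\pi_{g'}\rho_h+\beta_{g'h}\pi_g\rho_{h'},
\end{equation}
where $\alpha$ and $\gamma$ are symmetric with $M\alpha=0$ and $N\gamma=0$, and $\beta$ satisfies $M\beta=0$ and $\beta N=0$. In particular $\pi^\top\beta=0$ and $\beta\rho=0$. The vanishing of the diagonal of $X$ reads
\begin{equation}\label{EQ:diag}
\alpha_{gg}\rho_h^2+\gamma_{hh}\pi_g^2+2\beta_{gh}\pi_g\rho_h=0\qquad\text{for all }g,h.
\end{equation}
Summing \eqref{EQ:diag} over $h$ gives $\alpha_{gg}=-\pi_g^2\tr\gamma$, and summing it over $g$ gives $\gamma_{hh}=-\rho_h^2\tr\alpha$. Put $c=\tr\alpha$. Then $\tr\gamma=-c$, so
$$\alpha_{gg}=c\,\pi_g^2\qquad\text{and}\qquad\gamma_{hh}=-c\,\rho_h^2.$$
Substituting these into \eqref{EQ:diag} shows that $\beta=0$.

Next let $gg'$ be an edge of $G$. Taking $h=h'$ in \eqref{EQ:X} gives $\alpha_{gg'}=c\,\pi_g\pi_{g'}$. Hence $\alpha$ agrees with $c\,\pi\pi^\top$ wherever $M$ is nonzero, and
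$$0=\tr(M\alpha)=c\,\pi^\top M\pi=-c.$$
So $\alpha$ vanishes on the diagonal and on the edges of $G$, and the strong Arnold property of $M$ gives $\alpha=0$. Now \eqref{EQ:X} shows that $\gamma$ vanishes on the diagonal and on the edges of $H$. Thus $\gamma=0$, and so $X=0$.
\end{proof}

\begin{corollary}
If $G_1,\ldots,G_d$ are connected, then $\mu(G_1\cp\cdots\cp G_d)\geq\sum_i\mu(G_i)$.
\end{corollary}

\begin{example}\label{EG:prism}
For $G=K_3$ and $H=K_2$ we can take $M=-J/3$ and $N=-J/2$. The product is the graph of the triangular prism, and
$$6T=\left[\begin{array}{rrrrrr}
1&-2&-2&-3&0&0\\
-2&1&-2&0&-3&0\\
-2&-2&1&0&0&-3\\
-3&0&0&1&-2&-2\\
0&-3&0&-2&1&-2\\
0&0&-3&-2&-2&1
\end{array}\right].$$
The eigenvalues of $T$ are $-1,0,0,0,1,1$. Since the prism is planar, Theorem~\ref{THM:mu} holds here with equality.
\end{example}

%==============================================================================
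\section{Reduction to complete graphs}
\label{SEC:nu}

For positive semidefinite matrices the kernel of a Kronecker sum is usually too large to be free. We keep a free part of this kernel and remove the rest by a perturbation. The outcome is a bound which depends on the factors only through their values of $\nu$.

\begin{theorem}\label{THM:reduction}
Let $a,b\geq1$. If $\nu(G)\geq a$ and $\nu(H)\geq b$, then
$$\nu(G\cp H)\geq\nu^=(K_a\cp K_b)\geq a\lfloor\sqrt b\rfloor.$$
\end{theorem}

We prepare the proof with two lemmas. The first is a version of the stability argument that underlies the minor monotonicity of $\mu$ and $\nu$ in \cite{CdV90,CdV98}. By the \emph{radical} of a symmetric bilinear form we mean the space of vectors that it pairs to zero with every vector.

\begin{lemma}\label{LEM:split}
Let $\Gamma$ be a graph, and let $A\in\cS(\Gamma)$ be positive semidefinite with kernel $K$. Let $C\in\LL(\Gamma)$ be such that $C|_K$ is positive semidefinite with radical $K'$. If $K'$ is free for $\Gamma$, then $\nu(\Gamma)\geq\dim K'$.
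\end{lemma}

\begin{proof}
Take an orthogonal decomposition $\RR^{V(\Gamma)}=K'\oplus K''\oplus K^\perp$, and index the blocks of a matrix by $1,2,3$ accordingly. We use the index $K$ for the first two blocks together. The block $A_{33}$ is positive definite and all other blocks of $A$ are zero. For $(\eps,D)\in\RR\times\LL(\Gamma)$ near $(0,C)$, define
$$S(\eps,D)=D_{KK}-\eps D_{K3}(A_{33}+\eps D_{33})^{-1}D_{3K}.$$
Then $\eps S$ is the Schur complement of the third block in $A+\eps D$. At $(0,C)$ we have $S=C|_K$, so there $S_{11}$ and $S_{12}$ vanish and $S_{22}$ is positive definite. Hence
$$\Phi(\eps,D)=S_{11}-S_{12}S_{22}^{-1}S_{21}$$
is smooth near $(0,C)$ and vanishes at this point. Its derivative with respect to $D$ at this point is the restriction map from $\LL(\Gamma)$ to the symmetric forms on $K'$, which is surjective. By the implicit function theorem, there is a continuous family $D(\eps)$ with $D(0)=C$ and $\Phi(\eps,D(\eps))=0$.

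For small $\eps>0$, the matrix $A_\eps=A+\eps D(\eps)$ lies in $\cS(\Gamma)$. It is congruent to the block diagonal matrix with blocks $0$, $\eps S_{22}$ and $A_{33}+\eps D_{33}$. So it is positive semidefinite of corank $\dim K'$. Its kernel consists of the vectors $x_1+x_2+x_3$ with $x_1\in K'$ and
$$x_2=-S_{22}^{-1}S_{21}x_1,\qquad x_3=-\eps(A_{33}+\eps D_{33})^{-1}D_{3K}(x_1+x_2).$$
Therefore $\ker A_\eps$ tends to $K'$ as $\eps\to0$. Freeness asks for a linear map to be surjective, so it is an open condition on subspaces of a given dimension. Thus $\ker A_\eps$ is free for small $\eps>0$, and Lemma~\ref{LEM:free} applies.
\end{proof}

\begin{lemma}\label{LEM:hadamard}
Let $t^2\leq b$ and $a\geq1$. There are $t$-dimensional subspaces $W_1,\ldots,W_a$ of $\RR^b$ such that, for all $i\neq j$, every bilinear form on $W_i\times W_j$ is the restriction of a diagonal matrix.
\end{lemma}

\begin{proof}
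Let $P$ and $Q$ be $b\times t$ matrices of rank $t$, with rows $P_h$ and $Q_h$. Their column spaces have the required property exactly when the $b$ vectors $P_h\otimes Q_h$ span $\RR^t\otimes\RR^t$. This is a Zariski open condition on $(P,Q)$. It is not empty, since we can let $(P_h,Q_h)$ run through all $t^2$ pairs of standard basis vectors. So the column spaces of $a$ generic matrices satisfy all the conditions at once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:reduction}]
Since $\nu^=$ is monotone under taking induced subgraphs, for the first inequality we may assume that $\nu(G)=a$ and $\nu(H)=b$. Let $A$ and $B$ be matrices attaining these values, with kernels $U$ and $W$. Their Kronecker sum lies in $\cS(G\cp H)$ and is positive semidefinite with kernel $U\otimes W$.

Choose $R\subset V(G)$ and $C\subset V(H)$ such that the coordinate projections $U\to\RR^R$ and $W\to\RR^C$ are isomorphisms, and use them to identify $U\otimes W$ with $\RR^{R\times C}$. We view $R\times C$ as the vertex set of $K_a\cp K_b$. We claim that every matrix in $\LL(K_a\cp K_b)$ is the restriction to $U\otimes W$ of a matrix in $\LL(G\cp H)$. Write $E_{ij}$ for the matrix units. The space $\LL(K_a\cp K_b)$ is spanned by the matrices $E_{ii}\otimes Z$ and $Y\otimes E_{jj}$, where $i\in R$, $j\in C$, and $Y,Z$ are symmetric. Since $W$ is free for $H$, we have $Z=N|_W$ for some $N\in\LL(H)$. Then $E_{ii}\otimes N$ lies in $\LL(G\cp H)$ and restricts to $E_{ii}\otimes Z$. The other generators are treated in the same way, and the claim follows.

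Now let $P$ attain $\nu^=(K_a\cp K_b)$. By the claim, $P$ is the restriction of a matrix in $\LL(G\cp H)$, and $\ker P\subset U\otimes W$ is free for $G\cp H$. Lemma~\ref{LEM:split} gives the first inequality.

For the second, put $t=\lfloor\sqrt b\rfloor$ and take $W_1,\ldots,W_a$ as in Lemma~\ref{LEM:hadamard}. Let $\Pi_i$ be the orthogonal projection of $\RR^b$ onto $W_i^\perp$. The matrix $\sum_iE_{ii}\otimes\Pi_i$ lies in $\LL(K_a\cp K_b)$ and is positive semidefinite. Its kernel is $\bigoplus_ie_i\otimes W_i$, of dimension $at$. The matrices $E_{ii}\otimes Z$ restrict to all forms supported on the $i$-th diagonal block of this direct sum. The matrices $(E_{ij}+E_{ji})\otimes D$ with $D$ diagonal restrict to all symmetric forms supported on the blocks $(i,j)$ and $(j,i)$. So the kernel is free.
\end{proof}

\subsection{Superadditivity of $\nu$}

Theorem~\ref{THM:reduction} gives superadditivity as soon as both factors have $\nu\geq4$. The remaining cases use minors, together with the following standard fact about cones.

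\begin{lemma}\label{LEM:cone}
Let $G$ be connected with at least two vertices, and let $H$ have a $K_{m+1}$ minor. Then $\nu(G\cp H)\geq\nu(G)+m$.
\end{lemma}

\begin{proof}
The graph $G\cp K_{m+1}$ is a minor of $G\cp H$. Contracting $m$ of its $m+1$ copies of $G$ leaves the $m$-fold cone over $G$. So it is enough to show that adding one dominating vertex to a connected graph $G$ with at least two vertices increases $\nu$.

Let $A$ attain $\nu(G)$. It has no zero row, so there is a vector $x$ for which $Ax$ has no zero entry. The matrix
$$\begin{bmatrix}A&Ax\\x^\top A&x^\top Ax\end{bmatrix}$$
is positive semidefinite, has the support of the cone, and has corank $\nu(G)+1$. A matrix $X$ as in Definition~\ref{DEFN:sap} has zero last row and column, since the new vertex is dominating. It therefore vanishes by the strong Arnold property of $A$.
\end{proof}

\begin{theorem}\label{THM:nu}
If $G$ and $H$ are connected graphs with at least two vertices, then
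$$\nu(G\cp H)\geq\nu(G)+\nu(H).$$
\end{theorem}

\begin{proof}
Let $a=\nu(G)$ and $b=\nu(H)$, and assume that $a\geq b$. If $b\geq4$, then Theorem~\ref{THM:reduction} gives $\nu(G\cp H)\geq2a\geq a+b$.

Suppose that $b\leq2$. If $H$ is a tree, then a matrix in $\cS(H)$ can be made negative on the edges by conjugating with a diagonal sign matrix. Its least eigenvalue is then simple by the Perron--Frobenius theorem, so $b\leq1$. Hence $H$ has a $K_{b+1}$ minor, and we apply Lemma~\ref{LEM:cone}.

Finally, suppose that $b=3$. If $H$ has a $K_4$ minor, we again apply Lemma~\ref{LEM:cone}. Otherwise $H$ has a $T_3$ minor by Theorem~\ref{THM:known}(ii). As $a\geq3$, it is enough to show that $\nu(G\cp T_3)\geq2a$. Let $B\in\cS(T_3)$ be the matrix of the quadratic form
$$(x_4-x_2-x_3)^2+(x_5-x_1-x_3)^2+(x_6-x_1-x_2)^2.$$
Its kernel $W$ has coordinates $x_1,x_2,x_3$, and the squares of $x_1,\ldots,x_6$ span all quadratic forms on $W$. So every symmetric form on $W$ is the restriction of a diagonal matrix. Let $A$ attain $\nu(G)$, and let $u_1,\ldots,u_a$ be a basis of its kernel $U$. The Kronecker sum of $A$ and $B$ has kernel $U\otimes W$. Since $U$ is free for $G$, every form $Y\otimes Z$ on $U\otimes W$ with $Y$ and $Z$ symmetric is the restriction of a matrix in $\LL(G\cp T_3)$.

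Choose distinct planes $W_1,\ldots,W_a$ in $W$, and positive semidefinite forms $Z_i$ on $W$ with radical $W_i$. In the basis $u_1,\ldots,u_a$, the form $\sum_iE_{ii}\otimes Z_i$ is positive semidefinite with radical $K'=\bigoplus_iu_i\otimes W_i$. For $i\neq j$ there is a basis $w_0,w_1,w_2$ of $W$ with $W_i=\langle w_0,w_1\rangle$ and $W_j=\langle w_0,w_2\rangle$. The four values
$$Z(w_0,w_0),\quad Z(w_0,w_2),\quad Z(w_1,w_0),\quad Z(w_1,w_2)$$
of a symmetric form $Z$ can be chosen independently. Hence the forms $E_{ii}\otimes Z$ and $(E_{ij}+E_{ji})\otimes Z$ restrict to a spanning set of the symmetric forms on $K'$. So $K'$ is free, and Lemma~\ref{LEM:split} gives $\nu(G\cp T_3)\geq\dim K'=2a$.
\end{proof}

\begin{example}
Suppose that $\nu(G)=\nu(H)=100$. Theorem~\ref{THM:nu} gives $\nu(G\cp H)\geq200$, and Theorem~\ref{THM:reduction} improves this to $1000$. On the other hand, \eqref{EQ:upper} shows that $\nu(K_{101}\cp K_{101})\leq1435$. The ratio of the last two bounds is about $\sqrt2$, and we remove this factor asymptotically in the next section.
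\end{example}

%==============================================================================
\section{Extremal products of graphs}
\label{SEC:extremal}

The construction behind the bound $a\lfloor\sqrt b\rfloor$ joins the blocks of the kernel using edges in only one of the two directions. By using both directions we can match the dimension count of Example~\ref{EG:complete}.

\begin{definition}\label{DEFN:f}
For $a,b\geq1$, let $f(a,b)$ be the minimum of $\nu(G\cp H)$ over all graphs with $\nu(G)\geq a$ and $\nu(H)\geq b$.
\end{definition}

\begin{theorem}\label{THM:extremal}
As $\min(a,b)\to\infty$, we have
$$f(a,b)=(1+o(1))\sqrt{ab(a+b)}.$$
\end{theorem}

By Theorem~\ref{THM:reduction}, we need to construct matrices in $\LL(K_a\cp K_b)$. We think of the vertices of $K_a\cp K_b$ as the \emph{cells} of a grid with $a$ rows and $b$ columns. A \emph{line} of the grid is a row or a column, so that every line is a clique. A set $Z$ of cells is the edge set of a bipartite graph $B_Z$, whose vertices are the lines that meet $Z$.

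\begin{lemma}\label{LEM:blocks}
Let $t\geq1$, and let $Z_1,\ldots,Z_N$ be a partition of the cells of the grid. Suppose that
\begin{enumerate}[label=(\roman*)]
\item each $Z_i$ has more than $t$ cells, and $B_{Z_i}$ is $t$-edge-connected;
\item for all $i$ and $j$, some line meets both $Z_i$ and $Z_j$.
\end{enumerate}
Then $\nu^=(K_a\cp K_b)\geq Nt$.
\end{lemma}

\begin{proof}
The subgraph induced on $Z_i$ is the line graph of $B_{Z_i}$. Deleting fewer than $t$ edges leaves $B_{Z_i}$ connected, so this line graph is $t$-connected. Let $P_i$ be the Gram matrix of the vectors given by Theorem~\ref{THM:known}(iii). Its kernel $L_i\subset\RR^{Z_i}$ is the space of linear relations among these vectors. So $\dim L_i=t$, and a nonzero element of $L_i$ vanishes on at most $t-1$ cells. A line $\ell$ that meets $Z_i$ contains at least $t$ of its cells, by (i). Hence the projection $L_i\to\RR^{\ell\cap Z_i}$ is injective.

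The block diagonal matrix with blocks $P_i$ lies in $\LL(K_a\cp K_b)$ and is positive semidefinite with kernel $\bigoplus_iL_i$. Given $i$ and $j$, possibly equal, let $\ell$ be a line as in (ii). By injectivity, every bilinear form on $L_i\times L_j$ is the restriction of a matrix supported on $(\ell\cap Z_i)\times(\ell\cap Z_j)$. If $i=j$ and the form is symmetric, we can take the matrix to be symmetric; if $i\neq j$, we add its transpose. The result lies in $\LL(K_a\cp K_b)$ because $\ell$ is a clique, and it contributes to no other block of $\bigoplus_iL_i$. So the kernel is free.
\end{proof}

We will obtain condition (i) from a routine estimate for random graphs.

\begin{lemma}\label{LEM:random}
Fix $\gamma,\eps\in(0,1)$, and keep each edge of $K_{n,n}$ independently with probability $\gamma$. There is a constant $c>0$ such that, for large $n$, the resulting spanning subgraph is $\lfloor(1-\eps)\gamma n\rfloor$-edge-connected with probability at least $1-e^{-cn}$.
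\end{lemma}

\begin{proof}
Consider a cut whose smaller side has $s_1$ and $s_2$ vertices in the two color classes, where $1\leq s=s_1+s_2\leq n$. In $K_{n,n}$ it has $sn-2s_1s_2\geq\max(n,sn/2)$ edges. By the Chernoff bound, it keeps fewer than $(1-\eps)\gamma n$ of them with probability at most $\exp(-\eps^2\gamma sn/4)$. There are at most $(2n)^s$ such cuts, and we sum over $s$.
\end{proof}

Condition (ii) will come from affine planes, which are used for the same purpose in the construction of clique minors in \cite{CKR}. We combine three planes, so that the ratio $a/b$ can be adjusted without wasting edges.

\begin{prop}\label{PROP:design}
Fix primes $\sigma,\tau$ and $\eps\in(0,1)$. For a prime $q$, put
$$m=\left\lceil\frac{q+1}{\sigma+\tau+2}\right\rceil\qquad\text{and}\qquad n=(\sigma+1)(\tau+1)m.$$
If $q$ is sufficiently large, then
$$\nu^=(K_{\sigma nq}\cp K_{\tau nq})\geq q^2\sigma^2\tau^2\left\lfloor\frac{(1-\eps)n}{\sigma\tau}\right\rfloor.$$
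\end{prop}

\begin{proof}
Let $D_1$ and $D_2$ be disjoint sets of sizes $(\tau+1)m$ and $(\sigma+1)m$. Together they have at least $q+1$ elements. So we can assign a direction of the affine plane $\FF_q^2$ to each element, in such a way that all $q+1$ directions are used and no direction is used by both $D_1$ and $D_2$. Let
$$\Omega=\FF_q^2\times\FF_\sigma^2\times\FF_\tau^2.$$
We index the rows and columns of a grid as follows.
\begin{itemize}
\item A row is a triple $(d,\Lambda,\lambda)$, where $d\in D_1$, the affine line $\Lambda\subset\FF_q^2$ has the direction of $d$, and $\lambda$ is any affine line in $\FF_\sigma^2$. It is \emph{incident} to $(p,x,y)\in\Omega$ if $p\in\Lambda$ and $x\in\lambda$.
\item A column is a triple $(d,\Lambda,\lambda)$, where $d\in D_2$, the affine line $\Lambda\subset\FF_q^2$ has the direction of $d$, and $\lambda$ is any affine line in $\FF_\tau^2$. It is \emph{incident} to $(p,x,y)\in\Omega$ if $p\in\Lambda$ and $y\in\lambda$.
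\end{itemize}
There are $|D_1|\,q\,\sigma(\sigma+1)=\sigma nq$ rows, and similarly $\tau nq$ columns. The incidences have three properties.
\begin{enumerate}[label=(\alph*)]
\item Each element of $\Omega$ is incident to $|D_1|(\sigma+1)=n$ rows and to $|D_2|(\tau+1)=n$ columns.
\item A row and a column have exactly $\sigma\tau$ incident elements in common. Indeed, their affine lines in $\FF_q^2$ are not parallel, so they determine $p$, and there are $\sigma$ choices for $x$ and $\tau$ choices for $y$.
\item Any two elements $(p,x,y)$ and $(p',x',y')$ are incident to a common row or column. To see this, take an affine line $\Lambda$ through $p$ and $p'$. If its direction is used by $D_1$, take $\lambda$ through $x$ and $x'$. If it is used by $D_2$, take $\lambda$ through $y$ and $y'$.
\end{enumerate}

Assign each cell, independently and uniformly at random, to one of the $\sigma\tau$ elements given by (b). Let $Z_\omega$ be the set of cells assigned to $\omega\in\Omega$. By (a), the set $Z_\omega$ is a random subgraph, with edge probability $1/(\sigma\tau)$, of the graph $K_{n,n}$ on the rows and columns incident to $\omega$. Put $t=\lfloor(1-\eps)n/(\sigma\tau)\rfloor$. Since $|\Omega|=O(n^2)$, Lemma~\ref{LEM:random} shows that for large $q$ there is an assignment for which all these spanning subgraphs are $t$-edge-connected, with $t\geq1$. Then $|Z_\omega|\geq nt>t$, and every line incident to $\omega$ meets $Z_\omega$. By (c), both hypotheses of Lemma~\ref{LEM:blocks} hold, with $N=|\Omega|=q^2\sigma^2\tau^2$.
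\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:extremal}]
The upper bound is \eqref{EQ:upper}. For the lower bound, by symmetry and by passing to subsequences, it is enough to treat sequences with $a\geq b\to\infty$ along which $a/b$ tends to a limit $\theta\in[1,\infty]$. If $\theta=\infty$, then $a\lfloor\sqrt b\rfloor\sim\sqrt{ab(a+b)}$, and we are done by Theorem~\ref{THM:reduction}.

Suppose that $\theta<\infty$, and fix $\eps\in(0,1)$. By the prime number theorem there are primes $\sigma,\tau\geq1/\eps$ with
$$(1-\eps)\theta<\sigma/\tau<\theta/(1-\eps).$$
In the notation of Proposition~\ref{PROP:design}, let $a_q=\sigma nq$ and $b_q=\tau nq$, and let $k_q$ be the lower bound given there. As $q\to\infty$ we have $k_q\sim(1-\eps)\sigma\tau nq^2$ and $n/q\to(\sigma+1)(\tau+1)/(\sigma+\tau+2)$. Therefore
$$\lim_{q\to\infty}\frac{k_q^2}{a_qb_q(a_q+b_q)}=(1-\eps)^2\,\frac{\sigma\tau(\sigma+\tau+2)}{(\sigma+1)(\tau+1)(\sigma+\tau)}\geq(1-\eps)^4.$$
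Given $a$ and $b$, let $q$ be the largest prime with $a_q\leq a$ and $b_q\leq b$. Both $a_q$ and $b_q$ are asymptotic to constant multiples of $q^2$, and the ratio of consecutive primes tends to $1$. So the larger of $a_q/a$ and $b_q/b$ tends to $1$. By the choice of $\sigma/\tau$, the smaller is at least $1-\eps-o(1)$. Theorem~\ref{THM:reduction} now gives
$$f(a,b)\geq k_q\geq\big((1-\eps)^{7/2}-o(1)\big)\sqrt{ab(a+b)}.$$
Since $\eps$ was arbitrary, the result follows.
\end{proof}

\begin{corollary}
As $\min(a,b)\to\infty$, we have $\nu(K_a\cp K_b)=(1+o(1))\sqrt{ab(a+b)}$.
\end{corollary}
\begin{proof}
This number lies between $f(a-1,b-1)$ and the bound from \eqref{EQ:upper}.
\end{proof}

\begin{remark}
The least value of $\mu(G\cp H)$ over connected graphs with $\mu(G)\geq a$ and $\mu(H)\geq b$ is at least $a+b$ by Theorem~\ref{THM:mu}, and less than \eqref{EQ:upper}. We do not know its order of growth. The argument of Section~\ref{SEC:nu} does not transfer, because the Kronecker sum with kernel $\ker M\otimes\ker N$ then has more than one negative eigenvalue, and a small perturbation cannot remove them.
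\end{remark}

\appendix

\section{Notation}
\label{AP:notation}

\begin{center}
\begin{tabular}{|ll|}
\hline
Name & Description\\
\hline
$A|_K$ & bilinear form defined by $A$ on the subspace $K$\\
$B_Z$ & bipartite graph whose edges are the cells of $Z$\\
$E_{ij}$ & matrix unit\\
$f(a,b)$ & least value of $\nu$ on a product, see Definition~\ref{DEFN:f}\\
$G\cp H$ & Cartesian product of $G$ and $H$\\
$J$ & all-ones matrix\\
$\LL(G)$ & symmetric matrices that vanish on the non-edges of $G$\\
$\mu,\ \nu,\ \nu^=$ & Colin de Verdi\`ere type numbers, see Definition~\ref{DEFN:params}\\
$\cS(G)$ & matrices in $\LL(G)$ that are nonzero on every edge\\
$T_3$ & the six-vertex graph of Theorem~\ref{THM:known}(ii)\\
\hline
\end{tabular}
\end{center}

\end{document}
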